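\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{{\mathbf e}}

\title{Arc spaces and mirror symmetry for Newton non-degenerate polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Berglund--H\"ubsch--Henningson duality exchanges the monodromy of an invertible polynomial with the ages of the symmetries of its transpose. We show that this exchange takes place in the cohomology of spaces of arcs and loops, and that it holds for Newton non-degenerate polynomials with any number of monomials. The twisted de Rham cohomology of these spaces is isomorphic to the B-model state space of the transposed polynomial with coefficients in a line bundle. This gives the complex cohomology groups, with the monodromy action, of all contact loci of a Newton non-degenerate singularity. It also gives a state space mirror theorem for all invertible polynomials, including those with non-isolated critical points.
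\end{abstract}

\section*{Introduction}
P.~Berglund, T.~H\"ubsch and M.~Henningson \cite{BH1,BH2} attached a dual pair $(\widetilde f,\widetilde G)$ to an invertible polynomial $f$ with a group $G$ of diagonal symmetries. For isolated critical points, the A-model state space of one pair is isomorphic to the B-model state space of the other \cite{Kreuzer,Krawitz,Borisov}. W.~Ebeling and S.~M.~Gusein-Zade \cite{EG} proved, with no assumption on the critical points, that the reduced orbifold zeta functions of dual pairs agree up to inversion. They observed that the duality interchanges the contributions of the monodromy and of the ages. Refinements to Hodge numbers were obtained in \cite{EGT} and, for Clarke dual toric models, in \cite{HL}. All these results are about the cohomology of Milnor fibres or its twisted de Rham counterpart.

The monodromy zeta function has a second refinement. By a theorem of J.~Denef and F.~Loeser \cite{DL}, the Lefschetz number of the $m$th power of the monodromy is the Euler characteristic of a variety of jets, the contact locus $\cX_m(f)$. The classes of these varieties are the coefficients of the motivic zeta function. For an isolated singularity, it was conjectured in \cite{BFLN} that their cohomology is the Floer cohomology of the powers of the monodromy. Q.~T.~L\^e and T.~T.~Nguyen \cite[Problem~2]{LN} asked for a computation of the cohomology groups of $\cX_m(f)$, and for a Newton non-degenerate $f$ they found a spectral sequence converging to them. The semihomogeneous case is treated in \cite{LPH}. See also \cite{Budur} on contact loci and mirrors.

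Here we compute the cohomology of spaces of arcs and loops by transposition (Theorem~\ref{main}). The orders of contact become a line bundle on the dual orbifold, and the eigenvalues of the monodromy become the ages of its twisted sectors. There are two main consequences.

The first is a solution, with complex coefficients, of the problem of L\^e and Nguyen for all Newton non-degenerate singularities, isolated or not (Theorem~\ref{contact}). For isolated singularities an answer of this shape is suggested by the conjecture of \cite{BFLN} together with homological mirror symmetry (cf.\ \cite{LU}). We use neither of them.

The second concerns invertible polynomials with non-isolated critical points. The B-model state space can then be infinite dimensional, so it cannot be matched by a Milnor fibre. We show that it is matched by the loop space.

The isomorphisms are those of graded vector spaces with monodromy. We do not treat products, Hodge filtrations or Newton degenerate polynomials. The proof passes through a complex of the kind introduced by L.~Borisov and A.~Mavlyutov \cite{BM,Borisov}. The idea to degenerate the coefficients along a triangulation is taken from \cite{BHorja,Iritani,HL}.

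\section{Dual pairs}\label{dual}
We write $\ee(\alpha)=\exp(2\pi i\,\alpha)$, denote the standard basis of $\RR^n$ by $e_1,\dots,e_n$, and put $|k|=\sum k_i$ for $k\in\RR^n$. Consider a polynomial in $x=(x_1,\dots,x_n)$ with coefficients depending on a variable $z$:
\begin{equation}\label{F}
F=\sum_{j=1}^r a_j\,z^{-d_j}x^{E_j},\qquad a_j\in\CC^*,\quad d_j\in\ZZ,\quad E_j=(E_{ji})\in\ZZ^n_{\ge0}\setminus\{0\}.
\end{equation}
We assume that the pairs $(E_j,d_j)$ are distinct and that the vectors $E_j$ span $\RR^n$. The basic example is $F=z^{-m}f(x)$.

Let $G\subset(\CC^*)^n$ be a finite group preserving all the monomials $x^{E_j}$. Let $N\supset\ZZ^n$ be the lattice of $k\in\QQ^n$ with $(\ee(k_1),\dots,\ee(k_n))\in G$, so that $N/\ZZ^n=G$. The dual lattice $M\subset\ZZ^n$ consists of the exponents of the $G$-invariant Laurent monomials. By a {\em range} we mean a set
$$
B=\{k\in N: k_i\ge\beta_i\mbox{ for all }i\},\qquad \beta_i\in\RR\cup\{-\infty\}.
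$$
It is {\em bounded below} if all $\beta_i$ are finite. Put
$$
\ell_j(k)=\langle E_j,k\rangle-d_j,\qquad P=\{k\in\RR^n:\ell_j(k)\ge0\mbox{ for all }j\}.
$$
For $k\in P$, let $A(k)=\{j:\ell_j(k)=0\}$ and let $C_k$ be the cone generated by the $E_j$, $j\in A(k)$. Since $E_{ji}\ge0$, one has $k+e_i\in P$ and
\begin{equation}\label{face}
A(k+e_i)=\{j\in A(k):E_{ji}=0\},\qquad C_{k+e_i}=\{u\in C_k:u_i=0\}.
\end{equation}

Choose generic integers $\eta_1,\dots,\eta_r$ and a small $\eps>0$. At each point of the polyhedron $\{\ell_j\ge-\eps\eta_j\mbox{ for all }j\}$, take the set of those $j$ for which equality holds. These sets form a simplicial complex $\Sigma$. Let $V\subset\{1,\dots,r\}$ be its set of vertices. The cones generated by $\{E_j\}_{j\in\sigma}$, $\sigma\in\Sigma$, form a simplicial fan with convex support $|\Sigma|=\sum_j\RR_{\ge0}E_j$. Each $u\in|\Sigma|$ is uniquely written as
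$$
u=\sum_{j\in V}\theta_j(u)E_j,\qquad\theta_j(u)\ge0,\qquad {\rm supp\,}u:=\{j:\theta_j(u)>0\}\in\Sigma.
$$
Put $\eta(u)=\sum\eta_j\theta_j(u)$. After multiplying all $\eta_j$ by a positive integer, $\eta$ is integral on $M\cap|\Sigma|$. We use the standard properties of such a regular refinement (see \cite[Chapter~2]{DRS}):
\begin{enumerate}
\item[(a)] Every simplex of $\Sigma$ lies in $A(k)$ for some $k\in P$. For each $k\in P$, the simplices lying in $A(k)$ triangulate $C_k$.
\item[(b)] For $u,u'\in C_k$ one has $\eta(u+u')\le\eta(u)+\eta(u')$, with equality if and only if $u$ and $u'$ lie in a common cone of the fan. For $j\in A(k)$ one has $\eta(E_j)\le\eta_j$, with equality if and only if $j\in V$.
\end{enumerate}

\begin{definition} (cf.\ \cite{Clarke,BCS})
The {\em dual} of $(F,G)$ is the toric orbifold $[U/\widetilde G]$ with the function $\widetilde f$ and the line bundle $L$, where
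\begin{gather*}
U=\{y\in\CC^V:\{j:y_j=0\}\in\Sigma\},\qquad
\widetilde f=\sum_{i=1}^n\prod_{j\in V}y_j^{E_{ji}},\\
\widetilde G=\Bigl\{(\ee(\theta_j))_{j\in V}:\theta\in\CC^V,\ \sum\theta_jE_j\in M\Bigr\}.
\end{gather*}
The sections of $L$ are the functions $s$ such that $s\prod y_j^{d_j}$ is $\widetilde G$-invariant.
\end{definition}

For $F=z^{-m}f$, the bundle $L$ is the $m$th power of the canonical bundle. If moreover $f$ is invertible, that is $r=n$, then $U=\CC^n$ and $(\widetilde f,\widetilde G)$ is the Berglund--H\"ubsch--Henningson dual pair (see \cite{Borisov}).

An element $g\in\widetilde G$ has fixed points in $U$ if and only if $\sigma_g=\{j:g_j\ne1\}$ belongs to $\Sigma$. The formula $g_j=\ee(\theta_j(b))$ gives a bijection between these elements and the points $b=b_g\in M\cap|\Sigma|$ with all $\theta_j(b)<1$. The twisted sector $[U^g/\widetilde G]$ is covered by the affine charts $\{y_j\ne0\mbox{ for }j\notin\tau\}$, where $\sigma_g\subset\tau\in\Sigma$. The $L$-valued $p$-forms on such a chart are spanned by the forms
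\begin{equation}\label{forms}
\prod_{j\in V}y_j^{\ell_j(k)}\cdot v_1\wedge\dots\wedge v_p,\qquad k\in N,\quad v_1,\dots,v_p\in\CC^n,
\end{equation}
where a vector $v$ stands for $\sum_j\langle E_j,v\rangle\,dy_j/y_j$. Here the {\em weight} $k$ satisfies
\begin{equation}\label{weights}
\ell_j(k)=0\mbox{ for }j\in\sigma_g,\qquad\ell_j(k)\ge0\mbox{ for }j\in\tau,
\end{equation}
and $v_1,\dots,v_p$ are orthogonal to the $E_j$ with $j\in\tau(k):=\{j\in\tau:\ell_j(k)=0\}$.

We give the form (\ref{forms}) the degree $n-p+2|k|\in\QQ$. The operator $d\widetilde f\wedge$ is the sum, over those $i$ with $E_{ji}=0$ for all $j\in\sigma_g$, of the operators which replace $k$ by $k+e_i$ and multiply by $e_i\wedge$. It has degree $1$. The forms with weights in $B$ make up a subcomplex $\Omega_{B,g}(\tau)$.

\begin{definition}
The space $\widetilde\cH^*_{B,g}$ is the cohomology of the total \v Cech complex of the complexes $\Omega_{B,g}(\tau)$ for the covering by the maximal charts. The {\em dual state space} is $\widetilde\cH^*_B(F,G)=\bigoplus_g\widetilde\cH^*_{B,g}$.
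\end{definition}

For $B=N$ this is the hypercohomology
$$
\widetilde\cH^*_N(F,G)=\bigoplus_{g}{\mathbb H}^*\bigl([U^g/\widetilde G],\,(\Omega^\bullet\otimes L,\,d\widetilde f\wedge)\bigr),
$$
that is, the B-model state space of the dual with coefficients in $L$. If $B$ is bounded below, the \v Cech complex is finite dimensional in each degree.

Let $\Lambda$ be the exterior algebra of $M\otimes\CC$, and let $\iota_v$ be the contraction with a vector $v$. Let $K_B$ be the space spanned by the symbols
$$
[u,k]\otimes\omega,\qquad k\in B\cap P,\quad u\in M\cap C_k,\quad\omega\in\Lambda^p,
$$
of degree $p+2|k|$. For $j\in V$, put $X_j[u,k]=[u+E_j,k]$ if $j\in A(k)$ and ${\rm supp\,}u\cup\{j\}\in\Sigma$, and $X_j[u,k]=0$ otherwise. Put $Y_i[u,k]=[u,k+e_i]$ if $u_i=0$, and $Y_i[u,k]=0$ otherwise. By (\ref{face}), these operators commute and $X_jY_i=0$ if $E_{ji}\ne0$. Therefore
$$
D=\sum_{j\in V}X_j\otimes(E_j\wedge)+\sum_{i=1}^nY_i\otimes\iota_{e_i}
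$$
is a differential. The complex $K_B$ is the direct sum of the subcomplexes $K_{B,g}$ spanned by the symbols with $\ee(\theta_j(u))=g_j$ for all $j$.

\begin{lemma}\label{B-side}
One has $H^*(K_{B,g})\cong\widetilde\cH^*_{B,g}$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_g$. The symbols $[u,k]$ in $K_{B,g}$ are the elements $X^l[b_g,k]$, where $X^l$ is a monomial in the $X_j$ such that $\sigma\cup{\rm supp\,}l$ is a simplex lying in $A(k)$. For $\tau\supset\sigma$, put
$$
K(\tau)=\bigoplus_k\CC[X_j:j\in\tau(k)]\otimes\Lambda,
$$
where $k\in B$ satisfies (\ref{weights}). Define $D$ on $K(\tau)$ by the same formula. Here $X_j=0$ on the $k$th summand if $j\notin\tau(k)$. The operator $Y_i$ is the natural projection to the summand with index $k+e_i$ if $(b_g)_i=0$, and is zero otherwise. Setting variables equal to zero gives compatible maps of complexes $K_{B,g}\to K(\tau)\to K(\tau')$ for $\tau'\subset\tau$.

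The vectors $E_j$, $j\in\tau(k)$, are linearly independent. Hence the cohomology of the $k$th summand with respect to the Koszul differential $\sum X_j\otimes(E_j\wedge)$ is represented by $1\otimes(\bigwedge_{j\in\tau(k)}E_j)\wedge\Lambda$. Fix a generator ${\rm vol}$ of $\Lambda^n$. The map
$$
v_1\wedge\dots\wedge v_p\mapsto1\otimes\iota_{v_1}\cdots\iota_{v_p}{\rm vol}
$$
identifies the forms (\ref{forms}) of weight $k$ with this subspace and turns $e_i\wedge$ into $\iota_{e_i}$. So it defines a map of complexes $\Omega_{B,g}(\tau)\to K(\tau)$ compatible with the restrictions. The filtration by $|k|$ is finite in each degree, so this map is a quasi-isomorphism.

It remains to show that the \v Cech complex of the $K(\tau)$ is a resolution of $K_{B,g}$. We follow the usual proof of Demazure's vanishing theorem. The \v Cech differential preserves $k$ and $X^l$ and does not act on $\Lambda$. So fix $k$ and $l$ such that $\pi=\sigma\cup{\rm supp\,}l$ is a simplex and $\ell_j(k)=0$ for $j\in\pi$. The function
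$$
\varphi(u)=\langle u,k\rangle-\min_{k'\in P}\langle u,k'\rangle
$$
is convex on $|\Sigma|$, and it is non-negative if and only if $k\in P$. By (a), it equals $\sum\theta_j(u)\ell_j(k)$. Thus the pair $(k,X^l)$ occurs in $K(\tau)$ if and only if $\tau\supset\pi$ and $\varphi\ge0$ on the cone of $\tau$.

Modulo the span of the cone of $\pi$, the cones of the simplices $\tau\supset\pi$ form a fan with convex support. The function $\varphi$ descends to a convex function on it, namely to its derivative at a relatively interior point of the cone of $\pi$. Let $Z$ be the convex set where this function is negative. Our part of the \v Cech complex is the cochain complex of a full simplex relative to the nerve of the covering of $Z$ by the maximal cones. It is acyclic if $Z\ne\emptyset$. If $Z=\emptyset$, its cohomology is $\CC$ in degree $0$. Finally, $Z=\emptyset$ means that $0$ is a local, and hence the global, minimum of $\varphi$. This says that $k\in P$, that is, that the pair $(k,X^l)$ occurs in $K_{B,g}$.
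\end{proof}

\section{Cohomology of arc and loop spaces}\label{arcs}
For $k\in N$, let $J_k$ be the space of tuples of series
$$
x_i(z)=\sum_{l\in k_i+\ZZ_{\ge0}}x_{i,l}\,z^l,\qquad i=1,\dots,n.
$$
These are formal loops in $\CC^n$ twisted by the class of $k$ in $G$. The expression $F(x(z))$ is a Laurent series in $z$. Its constant term $W$ is a $G$-invariant polynomial in finitely many of the $x_{i,l}$. Let $\Omega(J_k)$ be the complex of polynomial forms in the $x_{i,l}$ with the differential $d+dW\wedge$. By the Poincar\'e lemma, the variables which do not occur in $W$ do not affect its cohomology.

Let $R_k$ be the complex of $G$-invariant forms on $J_k$ with logarithmic poles along the hyperplanes $J_{k+e_i}=\{x_{i,k_i}=0\}$, with the same differential. The residue $\rho_i:R_k\to R_{k+e_i}$ is the contraction with $x_{i,k_i}\partial/\partial x_{i,k_i}$ followed by the restriction. The residues anticommute with each other and with $d+dW\wedge$, and $\rho_i^2=0$. We give a $p$-form in $R_k$ the degree $p+2|k|$ and obtain a complex
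$$
R_B=\Bigl(\bigoplus_{k\in B}R_k,\ d+dW\wedge{}+\sum_i\rho_i\Bigr).
$$
A range which is bounded below is the disjoint union of orthants $k_\gamma+\ZZ^n_{\ge0}$, one for each $\gamma\in G$.

\begin{lemma}\label{residue}
If $B$ is bounded below, one has
$$
H^q(R_B)\cong\bigoplus_{\gamma\in G}H^{q-2|k_\gamma|}(\Omega(J_{k_\gamma}))^G.
$$
\end{lemma}

\begin{proof}
For $n=1$, the residue on the logarithmic forms on $J_k$ has kernel $\Omega(J_k)$ and image $\Omega(J_{k+1})$. So the logarithmic forms on $J_k,J_{k+1},\dots$ resolve $\Omega(J_k)$. Take the tensor product of $n$ such resolutions and pass to the invariants. This shows that $R_B$ with the differential $\sum\rho_i$ resolves $\bigoplus_\gamma\Omega(J_{k_\gamma})^G$. Only finitely many $k$ contribute to each degree, and the statement follows.
\end{proof}

\begin{definition}
The {\em state space} of $(F,G)$ in the range $B$ is $\cH^*_B(F,G)=H^*(R_B)$.
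\end{definition}

If $B$ is bounded below, this is the ordinary twisted de Rham cohomology of finite dimensional spaces of jets. Under Lemma~\ref{residue}, replacing $k_\gamma$ by $k_\gamma-e_i$ induces, up to sign, the connecting homomorphism of the residue sequence, that is, the Gysin map. Thus $\cH^*_N(F,G)$ is the direct limit of these groups under the Gysin maps as the admitted pole order grows. It is the semi-infinite twisted de Rham cohomology of the loop space of $[\CC^n/G]$ (cf.\ \cite{KV}).

Let $(w,s)\in\QQ^n\times\QQ$ be such that all the numbers $c_j=\langle E_j,w\rangle+sd_j$ are integers. Then the substitution
\begin{equation}\label{h}
h:\ x_{i,l}\mapsto\ee(w_i+sl)\,x_{i,l}
\end{equation}
preserves $W$ and acts on $\cH^*_B(F,G)$. We call it a {\em monodromy transformation}. For $F=z^{-m}f$ there are two such transformations with all $c_j=1$ which are of interest. One is the rotation of loops, $(w,s)=(0,1/m)$ for $m\ne0$. The other one is the usual monodromy of a quasihomogeneous $f$, where $w$ is the vector of weights and $s=0$.

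For $k\in N$, let $F_k$ be the sum of the terms $a_jx^{E_j}$ for which $\ell_j(k)$ is minimal.

\begin{definition}
The polynomial $F$ is {\em Newton non-degenerate} in the range $B$ if the following holds for each $k\in B$ with $\min_j\ell_j(k)\le0$. The Newton polytope of $F_k$ lies in an affine hyperplane not containing the origin, and the part of $F_k$ supported on any non-empty face of this polytope (including the polytope itself) has no critical points in $(\CC^*)^n$.
\end{definition}

This condition is automatic if the $E_j$ are linearly independent.

On $J_k$ we abbreviate $x_{i,k_i}$ to $x_i$ and identify $\Lambda$ with the algebra generated by the forms $dx_i/x_i$. For $k\in P$ one has $W=\sum_{j\in A(k)}a_jx^{E_j}$ on $J_k$. Therefore
$$
Q_k=\CC[M\cap C_k]\otimes\Lambda
$$
is a subcomplex of $R_k$. The residue $\rho_i$ sends $x^u\otimes\omega$ to $x^u\otimes\iota_{e_i}\omega$ if $u_i=0$, and to zero otherwise. By (\ref{face}), $Q_B=\bigoplus_{k\in B\cap P}Q_k$ is a subcomplex of $R_B$.

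\begin{lemma}\label{A-side}
If $F$ is Newton non-degenerate in the range $B$, the inclusion $Q_B\subset R_B$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Passing to a direct limit, we may assume that $B$ is bounded below. By the filtration by $|k|$, it suffices to show that $Q_k\subset R_k$ is a quasi-isomorphism for $k\in P$ and that $R_k$ is acyclic for $k\in B\setminus P$.

Fix $k$. Let $C\subset\RR^n$ be a rational polyhedral cone containing all exponents with which $x=(x_1,\dots,x_n)$ occurs in $W$. Let $R(C)$ be the complex of invariant forms $\sum_{u\in C\cap\ZZ^n}x^u\omega_u$, where $\omega_u$ is a polynomial in the $dx_i/x_i$, the other variables and their differentials. Thus $R_k=R(\RR^n_{\ge0})$.

We claim that $R(C)\subset R(\RR^n)$ is a quasi-isomorphism (cf.\ \cite{AS}). It is enough to compare two such cones $C'$ and $C=\{u\in C':\langle u,v\rangle\ge0\}$, where $v\in\ZZ^n$. Filter $R(C')/R(C)$ by the subcomplexes $\{\langle u,v\rangle\ge-l\}$, $l=1,2,\dots$. On the $l$th graded piece, the anticommutator of the differential and the contraction with $\sum v_ix_i\partial/\partial x_i$ is the multiplication by $-l$. So the quotient is acyclic, as claimed.

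For $k\in P$, apply this to $C=C_k$ and remove the other variables by the Poincar\'e lemma. This gives the first statement.

For $k\notin P$, let $\nu=-\min_j\ell_j(k)>0$. Then
$$
W=\sum_i\frac{\partial F_k}{\partial x_i}(x)\,x_{i,k_i+\nu}+(\mbox{terms without the variables }x_{i,k_i+\nu}).
$$
Since $F_k$ has no critical points in the torus, there are Laurent polynomials $\xi_i(x)$ with $\sum\xi_i\,\partial F_k/\partial x_i=1$. The vector field $\xi=\sum\xi_i\,\partial/\partial x_{i,k_i+\nu}$ satisfies $\xi W=1$, and its Lie derivative ${\mathcal L}_\xi$ is locally nilpotent. The anticommutator of $d+dW\wedge$ and $\iota_\xi$ is the invertible operator $1+{\mathcal L}_\xi$. So the complex of all forms on $\{x_1\cdots x_n\ne0\}\subset J_k$ is acyclic, and so is its invariant part $R(\RR^n)$.
\end{proof}

\section{State spaces for dual pairs}\label{mirror}

\begin{theorem}\label{main}
Let $F$ be Newton non-degenerate in the range $B$. Then one has
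$$
\cH^q_B(F,G)\cong\widetilde\cH^q_B(F,G)\qquad\mbox{for all }q\in\QQ.
$$
The isomorphism can be chosen so that it respects the decompositions by the class of $k$ in $N/\ZZ^n=G$, and so that each monodromy transformation {\rm(\ref{h})} acts on the twisted sector of $g\in\widetilde G$ as the multiplication by $\prod_{j\in V}g_j^{c_j}$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{B-side} and~\ref{A-side}, we have to compare the complexes $Q_B$ and $K_B$. The transformation $h$ multiplies $x^u\otimes\omega\in Q_k$ by
$$
\ee(\langle u,w\rangle+s\langle u,k\rangle)=\ee\Bigl(\sum_jc_j\theta_j(u)\Bigr).
$$
This is the number by which it should act on $[u,k]\otimes\omega\in K_B$. All the maps below preserve these numbers and the class of $k$, so the argument applies to each of the corresponding direct summands. It is therefore enough to compare dimensions.

We include both complexes in one family. Replace $a_j$ by $a_jt^{\eta_j}$, so that on $J_k$, $k\in P$, the function $W$ becomes
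$$
W_t=\sum_{j\in A(k)}a_jt^{\eta_j}x^{E_j}.
$$
Let $S_k$ be the free $\CC[t]$-module with the basis $[u,k]=t^{\eta(u)}x^u$, $u\in M\cap C_k$. By (b), it is a finitely generated algebra and contains $W_t$. The complexes $\cQ_k=(S_k\otimes\Lambda,\,d+dW_t\wedge)$, where $d$ is $\CC[t]$-linear, and the residues $\rho_i=Y_i\otimes\iota_{e_i}$ form a complex $\cQ_B$ of free $\CC[t]$-modules. Its fibre at $t=1$ is $Q_B$. The operator
$$
\nabla=t\frac{\partial}{\partial t}+t\frac{\partial W_t}{\partial t}
$$
acts on $\cQ_B$, commutes with the differential and satisfies $\nabla t=t(\nabla+1)$.

{\em The fibre at $t=0$.} For $j\in V$, put $\vartheta_j[u,k]=\theta_j(u)[u,k]$ and $T_j=\vartheta_j+a_jX_j$. By (b), the differential and the operator $\nabla$ on this fibre are
$$
\sum_jT_j\otimes(E_j\wedge)+\sum_iY_i\otimes\iota_{e_i}\qquad\mbox{and}\qquad\sum_j\eta_jT_j.
$$
The operators $T_j$ and $Y_i$ commute, and $T_jY_i=0$ if $E_{ji}\ne0$. Write $u=b+\sum l_jE_j$ with $l_j=\lfloor\theta_j(u)\rfloor$ and define
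$$
\Phi[u,k]=\prod_jT_j^{l_j}\,[b,k].
$$
This is a non-zero multiple of $[u,k]$ plus a combination of symbols $[u',k]$ with $\sum\theta_j(u')<\sum\theta_j(u)$. So $\Phi$ is bijective. All these $u'$ have the same support as $u$, since $\vartheta_j[b,k]=0$ for $j\notin{\rm supp\,}b$.

One has $T_j\Phi=\Phi X_j$. This is clear on a symbol with $X_j[u,k]\ne0$. If $X_j[u,k]=0$, then $j\notin{\rm supp\,}u$, and both $\vartheta_j$ and $X_j$ annihilate all the symbols in $\Phi[u,k]$. Moreover, $\Phi$ commutes with $Y_i$, since the condition $u_i=0$ depends only on the support of $u$. Thus $\Phi$ identifies the fibre at $t=0$ with $K_B$, and $\nabla$ with $\sum\eta_jX_j$.

On $K_B$, the number $\sum_j\theta_j(u)-p-|k|$ attached to $[u,k]\otimes\Lambda^p$ is preserved by $D$ and is raised by $1$ by $\sum\eta_jX_j$. Consequently $\nabla$ is nilpotent on every finite dimensional cohomology group of this fibre.

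{\em Finite generation.} Let $k\in B\cap P$ with $A(k)\ne\emptyset$. Grade $S_k$ by a rational linear function $\deg u$ which equals $1$ on the $E_j$, $j\in A(k)$. Let $\overline S_k$ be the quotient of $S_k$ by the elements $x_i\partial W_t/\partial x_i$, $i=1,\dots,n$.

The fibre of $\overline S_k$ at $t=1$ is finite dimensional. Indeed, by the non-degeneracy these elements have no common zero on the torus orbit corresponding to any non-zero face of $C_k$. The fibre at $t=0$ is finite dimensional as well. Indeed, the spectrum of $S_k/tS_k$ is the union of the affine toric varieties given by the cones of the triangulation of $C_k$, and the generators $E_j$ of each of these cones are linearly independent. Hence the image of ${\rm Proj\,}\overline S_k$ in the $t$-line is a closed set which contains neither $0$ nor $1$.

There are only finitely many sets $A(k)$. Remove all these images from the line, and let $\cO$ be the ring of regular functions on the rest. From now on the coefficients are extended to $\cO$. Then $\overline S_k$ is a finitely generated $\cO$-module. Filter $\cQ_k$ by $\deg u-p$. The associated graded complex is the Koszul complex of the elements $x_i\partial W_t/\partial x_i$. Its cohomology is finitely generated over $\overline S_k$, and so vanishes in large degrees. It follows that $H^*(\cQ_k)$ is finitely generated over $\cO$. For $A(k)=\emptyset$ this is obvious.

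Let $\cQ$ be either $\cQ_{B'}$ or $\cQ_{B''}/\cQ_{B'}$, where $B'\subset B''\subset B$ are ranges bounded below. Only finitely many $k$ contribute to each degree. Hence the modules $H^q(\cQ)$ are finitely generated, and the groups $H^q(\cQ/t\cQ)$ are finite dimensional. The map $\Phi$ preserves $k$, so the description of the fibre at $t=0$ applies to $\cQ$ in both cases. Thus $\nabla$ is nilpotent on $H^q(\cQ/t\cQ)$.

{\em The modules $H=H^q(\cQ)$ are free.} Outside $t=0$, the operator $t^{-1}\nabla$ is a connection on $H$, so there is no torsion there. Let $H_0\subset H$ be the submodule of elements annihilated by a power of $t$. One has embeddings
$$
H_0/tH_0\subset H/tH\subset H^q(\cQ/t\cQ).
$$
So $\nabla$ is nilpotent on $H_0/tH_0$, and its only eigenvalue on $t^lH_0/t^{l+1}H_0$ is $l$. In particular, all its eigenvalues on $H_0$ are non-negative.

On the other hand, the kernel of $t$ on $H$ is the image of the connecting homomorphism $\delta:H^{q-1}(\cQ/t\cQ)\to H$. The relation $\nabla t=t(\nabla+1)$ gives $\delta\nabla=(\nabla+1)\delta$. So the only eigenvalue of $\nabla$ on this kernel is $-1$. Therefore the kernel is zero, and $H$ is free.

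By the universal coefficient theorem, the cohomology groups of the fibres of $\cQ$ at $t=0$ and $t=1$ are the fibres of $H^q(\cQ)$. They have the same dimension. This proves the theorem if $B$ is bounded below.

In general, $B$ is an increasing union of ranges $B_1\subset B_2\subset\dots$ which are bounded below. For $l\le l'$, the cokernel of the map $H^q(\cQ_{B_l})\to H^q(\cQ_{B_{l'}})$ embeds into the free module $H^q(\cQ_{B_{l'}}/\cQ_{B_l})$. So this map has the same rank $r_{l,l'}$ at $t=0$ and at $t=1$. Both $H^q(K_B)$ and $H^q(Q_B)$ are the corresponding direct limits. Hence both have the (at most countable) dimension $\sup_l\min_{l'\ge l}r_{l,l'}$.
\end{proof}

\begin{corollary}
Let $f$ be any invertible polynomial, let $G$ be a group of its diagonal symmetries, and let $(\widetilde f,\widetilde G)$ be the dual pair. For every $m\in\ZZ$ one has
$$
\cH^*_N(z^{-m}f,G)\cong\bigoplus_{g\in\widetilde G}\Bigl(H^*\bigl(\Omega^\bullet_{(\CC^n)^g},\,d\widetilde f\wedge\bigr)\otimes(dy_1\wedge\dots\wedge dy_n)^{\otimes m}\Bigr)^{\widetilde G}.
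$$
The monodromy of $f$ acts on the summand of $g$ by $\ee({\rm age\,}g)$. The monodromy of $\widetilde f$ acts on the cohomology of the loops twisted by $\gamma\in G$ by $\ee({\rm age\,}\gamma)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} with $B=N$. Here $U=\CC^n$, and $c_j=1$ for the monodromy of $f$. The monodromy of $\widetilde f$ multiplies a form of weight $k$ by $\ee(|k|)$.
\end{proof}

For $m=0$ and an isolated critical point, the right hand side is the sum of the invariant parts of Milnor rings which appears in \cite{Kreuzer,Krawitz}. For $f=x_1^3+x_1^2x_2^3$ with its maximal diagonal group, it is infinite dimensional, since $\widetilde G$ is trivial and $\widetilde f=y_1^3y_2^2+y_2^3$ is critical along a line.

\begin{remark}
The theorem of \cite{EG} is contained in the case of an invertible $F=f$ and $B=N\cap\RR^n_{\ge0}$. By Lemma~\ref{residue}, the state space is then the sum of the $G$-invariant parts of the cohomology of the spaces $(\CC^n)^\gamma$ relative to their Milnor fibres. The complex $K_B$ is spanned by the symbols with $u\in|\Sigma|$, $k\in\RR^n_{\ge0}$ and $\langle u,k\rangle=0$. As in \cite{Borisov}, passing to the dual pair exchanges $u$ with $k$ and $\Lambda^p$ with $\Lambda^{n-p}$. The monodromy shifted by the age acts by $\ee(\sum\theta_j(u)-|k|)$, and so it is inverted. The reduced orbifold zeta function has real coefficients, as one sees by pairing $\gamma$ with $\gamma^{-1}$. Therefore it is raised to the power $(-1)^n$.
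\end{remark}

\section{Contact loci}\label{loci}
Let $f$ be a non-zero polynomial with $f(0)=0$ which is non-degenerate in the sense of A.~G.~Kouchnirenko \cite{Kou}. This means that, for each compact face $\Delta$ of its Newton polyhedron, the polynomial $f_\Delta$ has no critical points in $(\CC^*)^n$. For $m\ge1$, the {\em contact locus} is
$$
\cX_m(f)=\{x(z)\in(z\CC[z]/(z^{m+1}))^n:f(x(z))\equiv z^m\bmod z^{m+1}\}\subset\CC^{nm}.
$$
Its monodromy is the map $x(z)\mapsto x(\ee(1/m)z)$. A subscript $\lambda$ denotes the eigenspace with the eigenvalue $\lambda$. The group $G$ is now trivial and is omitted from the notation.

If $f$ contains no power of some variable $x_i$, we add $x_i^{m+1}$ to it. This changes neither $\cX_m(f)$ nor the faces $\Delta$ which are used below. Let $x_0$ be a new variable and put
$$
F_m=x_0\,(z^{-m}f(x)-1),\qquad B_0=\ZZ_{\ge0}\times\ZZ^n_{\ge1}.
$$
The monomial $x_0$ of $F_m$ gets the index $j=0$. For the duals of both $F_m$ and $z^{-m}f$, put $\lambda(g)=\prod_{j\ne0}g_j$. For the dual of $z^{-m}f$ this is $\ee({\rm age\,}g)$.

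\begin{theorem}\label{contact}
For all $m\ge1$, $q\in\ZZ$ and $\lambda\in\CC^*$, one has
$$
H^q_c(\cX_m(f);\CC)_\lambda\cong\bigoplus_{\lambda(g)=\lambda}\widetilde\cH^{\,2n(m+1)-q}_{B_0,g}(F_m).
$$
For $\lambda\ne1$, this space is also isomorphic to the part of degree $2n(m+1)-1-q$ of
$$
\bigoplus_{\ee({\rm age\,}g)=\lambda}{\mathbb H}^*\bigl([U^g/\widetilde G],\,(\Omega^\bullet\otimes{\mathcal K}^{\otimes m},\,d\widetilde f\wedge)\bigr),
$$
where $([U/\widetilde G],\widetilde f)$ is the dual of $z^{-m}f$ and ${\mathcal K}$ is its canonical bundle. In particular, the cohomology of $\cX_m(f)$ with its monodromy depends only on the Newton polyhedron of $f$.
\end{theorem}

\begin{proof}
For $k\in B_0$, the polynomial $(F_m)_k$ and its parts supported on faces have one of the forms $x_0f_\Delta$, $x_0(f_\Delta-1)$ or $-x_0$. Here $\Delta$ is a compact face, and $f_\Delta$ has degree at most $m$. The exponents lie in the hyperplane $\{u_0=1\}$, and there are no critical points in the torus. So $F_m$ is Newton non-degenerate in the range $B_0$.

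Let $f^{(l)}$ be the coefficient of $z^l$ in $f(x(z))$. On $J_{(0,1,\dots,1)}$ one has
$$
W=x_{0,0}\,(f^{(m)}-1)+\sum_{l=1}^mx_{0,l}\,f^{(m-l)}.
$$
We use the following theorem \cite{DMSS,BD}. Let $Z$ be the zero set of a section of a vector bundle on a smooth variety $X$, and let $W$ be the corresponding function on the total space of the dual bundle. Then the cohomology of the de Rham complex of this total space with the differential $d+dW\wedge$ is naturally isomorphic to $H^*_Z(X;\CC)$. Together with Lemma~\ref{residue} and Poincar\'e duality on $\CC^{nm}$, it gives
$$
\cH^{2n(m+1)-q}_{B_0}(F_m)\cong H^{2nm-q}_{\cX_m(f)}(\CC^{nm};\CC)\cong H^q_c(\cX_m(f);\CC)^*.
$$
These isomorphisms are compatible with the rotation $(w,s)=(0,1/m)$, for which $c_0=0$ and $c_j=1$ for $j\ne0$. The monodromy is a real operator, so its eigenspaces for $\lambda$ and $\lambda^{-1}$ have the same dimension. The first formula now follows from Theorem~\ref{main}.

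The complex $K_{B_0}$ of $F_m$ involves only the compact faces of the Newton polyhedron and their triangulations. If $\eta_j$ is large for those exponents which are not vertices, these triangulations use only the vertices. This proves the last statement.

For the second formula, use the same numbers $\eta_j$, $j\ne0$, for $F_m$ and $z^{-m}f$. Consider the part $K'_\lambda$ of $K_{B_0}$ with an eigenvalue $\lambda\ne1$. For each symbol $[u,k]$ in it, $u_0=\sum_j\theta_j(u)$ is an integer and $\sum_{j\ne0}\theta_j(u)$ is not. So $\theta_0(u)>0$. It follows that $k_0=0$ and $Y_0[u,k]=0$.

For $k_0=0$, the cone $C_k$ is triangulated as the join of the ray of $E_0$ with the triangulation of the corresponding face of $f$. Therefore
$$
K'_\lambda=K_\lambda\otimes\CC[X_0]\otimes\Lambda(E_0),
$$
where $K_\lambda$ is the part with the eigenvalue $\lambda$ of the complex of $z^{-m}f$ in the range $\ZZ^n_{\ge1}$. The differential is that of $K_\lambda$ plus $(X_0+\sum_{j\ne0}X_j)\otimes(E_0\wedge)$. Since this factor is monic in $X_0$, the subcomplex $K_\lambda\otimes1\otimes E_0$ is quasi-isomorphic to $K'_\lambda$. It is $K_\lambda$ with the degrees raised by $1$.

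Finally, $f$ contains a power of each variable. So all integer points of the polyhedron $P$ of $z^{-m}f$ lie in $\ZZ^n_{\ge1}$, and this range can be replaced by $\ZZ^n$. It remains to apply Lemma~\ref{B-side}.
\end{proof}

For example, let $f=x_1^2+x_2^3$ and $m=6$. The two elements of $\widetilde G=\ZZ/2\times\ZZ/3$ which fix only the origin have the ages $5/6$ and $7/6$. Each gives one class of weight $(3,2)$ and degree $12$, and hence a class in $H^{15}_c$. This agrees with $\cX_6(f)\cong\{f=1\}\times\CC^7$.

\begin{remark}
The proof of the first formula also applies to $\sum_\nu x_{0\nu}z^{-m}f_\nu(x)$, with one new variable $x_{0\nu}$ for each polynomial $f_\nu$, whenever this sum satisfies the hypotheses of Theorem~\ref{main}. It then computes the cohomology with compact support of the fibre over the origin of the $m$th jet scheme of the variety defined by the $f_\nu$.
\end{remark}

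\end{document}
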